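# A short existence proof for the sixth-order quantum diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Rott proved that the minimizing movement scheme for the sixth-order quantum diffusion equation on $\mathbb R^d$, $d\le3$, converges along a subsequence to a weak solution, for initial densities of finite entropy and second moment. We give a short, self-contained proof. Its core is an identity with three squares that can be checked by hand. The proof never uses the entropy, so it applies to every initial probability measure with finite second moment. It also covers $d=4$.

## 1. Introduction

Let $1\le d\le4$ and $\lambda\ge0$. The equation
$$\partial_tu=\operatorname{div}\Big(u\,\nabla\Big[\tfrac12|\nabla^2\log u|^2+\tfrac1u\nabla^2:(u\nabla^2\log u)+\lambda^3|x|^2\Big]\Big)$$
is formally the Wasserstein gradient flow of $\int u\,(\frac12|\nabla^2\log u|^2+\lambda^3|x|^2)\,dx$.

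### Statement

Write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $H^k=W^{k,2}(\mathbb R^d)$. Let $\mathcal P_2$ be the set of probability measures with finite second moment $m_2$, with the Wasserstein distance $W_2$. We identify densities with measures. For $0\le s\in H^2$ put
$$q[s]=\mathbf 1_{\{s>0\}}\frac{\nabla s\otimes\nabla s}{s},\qquad \ell[s]=\nabla^2s-q[s].$$
For smooth positive $s$ we have $\ell[s]=s\nabla^2\log s$. Define
$$E(\mu)=2\|\ell[s]\|^2\quad\text{if }\mu=s^2dx\text{ with }0\le s\in H^2,$$
and $E(\mu)=\infty$ otherwise. Let $E_\lambda=E+\lambda^3m_2$. For $\varphi\in C_c^\infty(\mathbb R^d)$, with $\ell=\ell[s]$, set
$$N[s,\varphi]=\int\Big\{2\lambda^3s^2\,x\cdot\nabla\varphi-8\nabla^2\varphi:\ell^2-\big(2s\nabla^2\Delta\varphi+4\nabla s\cdot\nabla^3\varphi\big):\ell\Big\}\,dx .$$
The minimizing movement scheme with step $\tau>0$ is
$$\mu^0=\mu_0,\qquad \mu^n\in\operatorname*{argmin}_{\mu\in\mathcal P_2}\Big\{\frac{W_2^2(\mu,\mu^{n-1})}{2\tau}+E_\lambda(\mu)\Big\},\qquad \bar\mu_\tau(t)=\mu^{\lceil t/\tau\rceil}.$$

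**Theorem 1.** *Let $d\le4$ and $\mu_0\in\mathcal P_2$. The minimizers exist. For any choice of them, there are $\tau_k\downarrow0$ and a curve $\mu:[0,\infty)\to\mathcal P_2$ with $\mu(0)=\mu_0$ such that the following hold.*

*(i) $\bar\mu_{\tau_k}(t)\to\mu(t)$ narrowly for every $t\ge0$, and $W_2(\mu(t),\mu(t'))\le C_T|t-t'|^{1/6}$ for $t,t'\in[0,T]$.*

*(ii) For $t>0$, the measures $\bar\mu_{\tau_k}(t)$ and $\mu(t)$ have densities $u_k(t)$ and $u(t)$, and $E_\lambda(u(t))\le C(1+t^{-2/3})$. On every compact interval $I\subset(0,\infty)$,*
$$\sqrt u\in L^\infty(I;H^2)\cap L^{10/3}(I;H^3),\qquad \sqrt[4]u\in L^\infty(I;W^{1,4}),$$
*and both $u_k\to u$ and $\sqrt{u_k}\to\sqrt u$ in $L^2(I;H^2)$.*

*(iii) For every $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$,*
$$\int_0^\infty\!\!\int u\,\partial_t\varphi\,dx\,dt=\int_0^\infty N[\sqrt u,\varphi]\,dt.$$

Lemma 2 shows that $q[\sqrt u]=4\nabla\sqrt[4]u\otimes\nabla\sqrt[4]u$. Hence the energy, the scheme and the weak formulation are exactly those of [MR], with the drift term included in $N$.

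### Previous results

On the torus, weak solutions were constructed by Jüngel and Milišić [JMi] for $d=1$, and by Bukal, Jüngel and Matthes [BJM] for $d=2,3$. On $\mathbb R^d$, the best result and the only proof I know are due to Matthes and Rott [MR, Theorem 1.1]. They assume $d\le3$ and finite initial entropy, and obtain the Hölder exponent $1/12$ up to $t=0$. Theorem 1 contains their theorem.

The central estimate concerns the dissipation of $E$ along the heat flow. In [MR] it rests on a pointwise polynomial inequality imported from [BJM], which involves the full tensor $\nabla^3\log u$ and the divergence of a nine-term vector field.

The sign of this dissipation is equivalent to convexity of the Fisher information along the heat flow. In that setting it was proved by Cheng and Geng [CG] for $d=1$, and by Guo, Yuan and Gao [GYG] for $d=2,3,4$ using semidefinite programming. It is listed as open for $d\ge5$ in [ZFGW].

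### What is new

1. **The dissipation inequality has a short, complete proof.** We rewrite $E$ before differentiating it, so that the only third derivative to appear is $\nabla\Delta\sqrt u$. A three-term vector field and three squares then suffice (Proposition 4).
2. **One estimate on a single step drives the argument.** Estimate (10) replaces the entropy and dilation estimates of [MR]. No evolution variational inequality or regularized energy is needed.
3. **The nonlinearity is continuous on $H^2$** (Lemma 2). This removes the estimate on $\sqrt[6]u$ and the convergence theorem for powers used in [MR].

Measure data, $d=4$ and the exponent $1/6$ come at no extra cost. Section 6 gives a short proof of the second result of [MR], the formula for the displacement Hessian.

Several ideas are borrowed. The scheme and its first variation come from [JKO], and heat-flow variations from [GST, MMS]. Adding divergences to obtain a nonnegative polynomial is the method of [JMa, BJM]. The identity, bounds and lower semicontinuity in Lemma 2 go back to [LV, GST]. The Gaussian competitor for the first step is from [MR]. Everything we need from these papers is proved below.

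### Standard facts

Besides basic real and functional analysis, we use the following.

- For $d\le4$, $H^1\subset L^4$ and $H^3\subset L^\infty$. With the Fourier norms $\|(1+|\xi|^2)^{j/2}\hat v\|$, we have $\|v\|_{H^j}\le\|v\|^{1-j/3}\|v\|_{H^3}^{j/3}$ for $j=1,2$.
- If $s\in H^2$, then $\nabla s$ and $\nabla^2s$ vanish a.e. on $\{s=0\}$.
- $W_2$ and $m_2$ are narrowly lower semicontinuous, and sublevel sets of $m_2$ are narrowly compact.
- A narrowly continuous curve in $\mathcal P_2$ that solves $\partial_r\mu_r+\operatorname{div}(v_r\mu_r)=0$ with $\|v_r\|_{L^2(\mu_r)}\le L$ is $L$-Lipschitz for $W_2$ [AGS, Theorem 8.3.1].

## 2. The energy

For a matrix $A$ put $B(A)=(\operatorname{tr}A)\,\mathbb I+2A$.

**Lemma 2.** *Let $0\le s\in H^2$, $q=q[s]$ and $\ell=\ell[s]$.*

*(a) We have $\sqrt s\in W^{1,4}$, $q=4\nabla\sqrt s\otimes\nabla\sqrt s$, and*
$$\|q\|^2=\int q:B(\nabla^2s),\qquad \|q\|\le4\|\nabla^2s\|,\qquad \|q\|\le2\|\ell\|.\tag{1}$$
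*In particular, $\frac13\|\nabla^2s\|\le\|\ell\|\le5\|\nabla^2s\|$.*

*(b) If $0\le s_k\rightharpoonup s$ weakly in $H^2$, then $\|\ell\|\le\liminf\|\ell[s_k]\|$. If the convergence is strong, then $\ell[s_k]\to\ell$ in $L^2$.*

*Proof.* (a) A matrix $Q=v\otimes v$ satisfies $|Q:B(A)|\le4|Q||A|$ and $Q:B(Q)=3|Q|^2$.

Let $q_\varepsilon=\nabla s\otimes\nabla s/(s+\varepsilon)$. Since $\nabla s\in L^2\cap L^4$, the field $|\nabla s|^2\nabla s/(s+\varepsilon)$ lies in $W^{1,1}$. Its divergence is $q_\varepsilon:B(\nabla^2s)-|q_\varepsilon|^2$. Therefore
$$\|q_\varepsilon\|^2=\int q_\varepsilon:B(\nabla^2s)\le4\|q_\varepsilon\|\|\nabla^2s\|.$$
Let $\varepsilon\downarrow0$. Monotone and dominated convergence give the first two statements in (1). They also show that $\nabla\sqrt{s+\varepsilon}\to\mathbf 1_{\{s>0\}}\nabla s/(2\sqrt s)$ in $L^4$, which proves the claims about $\sqrt s$. Substituting $\nabla^2s=\ell+q$ in the identity gives $2\|q\|^2=-\int q:B(\ell)\le4\|q\|\|\ell\|$.

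(b) It suffices to argue along subsequences, so by (1) we may assume $q_k:=q[s_k]\rightharpoonup\bar q$ in $L^2$. By Rellich's theorem we can pass to the limit in $s_kq_k=\nabla s_k\otimes\nabla s_k$. Thus $\bar q=q$ a.e. on $\{s>0\}$. On $\{s=0\}$ we have $\nabla^2s=q=0$ a.e. Hence $|\ell|\le|\nabla^2s-\bar q|$ a.e., which gives the first claim.

If $s_k\to s$ strongly, then (1) gives
$$\|q_k\|^2\to\int\bar q:B(\nabla^2s)=\int q:B(\nabla^2s)=\|q\|^2.$$
Also $\int q_k:q\to\int\bar q:q=\|q\|^2$. So $\|q_k-q\|\to0$. ∎

Suppose that probability measures $\mu_k=s_k^2dx$ converge narrowly to $\mu$, with $\sup E(\mu_k)<\infty$. By (a), $(s_k)$ is bounded in $H^2$. By Rellich's theorem, each weak limit point $s$ satisfies $s\ge0$ and $\mu=s^2dx$. Since $\|s_k\|=\|s\|=1$, we obtain
$$s_k\to s\ \text{ in }L^2,\qquad E(\mu)\le\liminf E(\mu_k).\tag{2}$$
A minimizing sequence for a step of the scheme has bounded energy and second moment. So the minimizers exist by the direct method, and they have finite energy.

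## 3. The energy along the heat flow

For $\mu\in\mathcal P_2$ and $r>0$ let
$$K_r=(4\pi r)^{-d/2}e^{-|x|^2/4r},\qquad u_r=K_r*\mu,\qquad s_r=\sqrt{u_r}.$$
Then $m_2(u_r)=m_2(\mu)+2dr$. Adding an independent Gaussian gives a coupling that shows $W_2^2(u_r,\mu)\le2dr$.

Hölder's inequality applied to $\nabla^ju_r=(\nabla^jK_r)*\mu$ gives, for $p\ge1$,
$$\int\frac{|\nabla^ju_r|^p}{u_r^{p-1}}\le\int\frac{|\nabla^jK_r|^p}{K_r^{p-1}}*\mu=C_{j,p}\,r^{-jp/2}.\tag{3}$$

Call a function *tame* if it equals $u_r$ times a polynomial in the quotients $\partial^\beta u_r/u_r$. By (3), a tame function is bounded in $L^1(\mathbb R^d)$, locally uniformly in $r>0$. Its derivatives in $x$ and $r$ are again tame. So its $x$-derivatives have integral zero, and by Fubini's theorem its integral may be differentiated in $r$ under the integral sign. Since $|\nabla^js_r|^2$ is tame, $s_r$ lies in every $H^j$.

**Lemma 3.** *We have $E(u_r)\le Cr^{-2}$. If $\mu=s^2dx$ has finite energy, then $W_2(u_r,\mu)\le2r\|\nabla s\|$, and $E(u_r)\to E(\mu)$ as $r\downarrow0$.*

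*Proof.* If $u=s^2$ with $0\le s\in H^2$, then $u\in W^{2,1}$, with $\nabla u=2s\nabla s$ and $\nabla^2u=2s(\nabla^2s+q)$. Reading quotients as zero on $\{u=0\}$, we get
$$2\ell[s]=\frac{\nabla^2u}{u^{1/2}}-\frac{\nabla u\otimes\nabla u}{u^{3/2}},\qquad 2|\ell[s]|^2\le F[u]:=\frac{|\nabla^2u|^2}{u}+\frac{|\nabla u|^4}{u^3}.\tag{4}$$
Applied to $u_r$, this and (3) give the first claim.

Now let $\mu=u\,dx$ have finite energy. Apply Hölder's inequality with the derivatives on $u$ instead of the kernel:
$$\frac{|\nabla^ju_r|^p}{u_r^{p-1}}\le K_r*\frac{|\nabla^ju|^p}{u^{p-1}}\qquad(j=1,2).$$
In particular, the velocity $-\nabla u_r/u_r$ of the heat flow has $L^2(u_r)$ norm at most $2\|\nabla s\|$. This proves the distance bound.

We also get $2|\ell[s_r]|^2\le K_r*F[u]$, where $F[u]=4|\nabla^2s+q|^2+16|q|^2\in L^1$. As $r\downarrow0$, this majorant converges to $F[u]$ a.e. and in $L^1$. Moreover, $\ell[s_r]\to\ell[s]$ a.e. On $\{u>0\}$ this follows from (4), and on $\{u=0\}$ it holds because the majorant tends to zero. The generalized dominated convergence theorem gives $E(u_r)\to E(\mu)$. ∎

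**Proposition 4.** *For $0<r_1<r_2$,*
$$E(u_{r_1})-E(u_{r_2})\ge\frac4{29}\int_{r_1}^{r_2}\|\nabla\Delta s_r\|^2\,dr.$$

*Proof.* All integrands below, and all fields whose divergence we integrate, are tame. Write $s=s_r$ and
$$g=\frac{\nabla s}{s},\qquad A=\nabla^2s,\qquad h=\Delta s,\qquad f=\frac{|\nabla s|^2}{s}.$$
The computation involves four vector fields:
$$X=\nabla h,\qquad Z=Ag,\qquad U=hg,\qquad V=fg.$$
The chain rule gives
$$\nabla f=2Z-V,\qquad f\,\nabla g=|g|^2A-f\,g\otimes g.\tag{5}$$

*The derivative.* The identity in (1) reads $\int f^2=\int(hf+2q:A)$. Since $\int|A|^2=\int h^2$,
$$E(u_r)=2\int\big(|A|^2-2q:A+f^2\big)=2\int h(h+f).$$
The heat equation gives $\partial_rs=w:=h+f$. Hence $\partial_rh=\Delta w$ and $\partial_rf=2g\cdot\nabla w-|g|^2w$. One integration by parts yields
$$-\frac{d}{dr}E(u_r)=-2\int\big[(2h+f)\Delta w+h\,\partial_rf\big]=\int P,$$
where, with $Y=U-3Z$,
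$$\begin{aligned}P&=2(2X+2Z-V-2U)\cdot(X+2Z-V)+2U\cdot(U+V)\\&=4|X|^2-4X\cdot Y-6X\cdot V+2|U-2Z|^2+(6U-8Z)\cdot V+2|V|^2.\end{aligned}\tag{6}$$

*Three divergences.* From (5) and $\operatorname{div}A=X$,
$$\begin{aligned}
\operatorname{div}(fU)&=X\cdot V+2Z\cdot U+|U|^2-2U\cdot V,\\
\operatorname{div}(fZ)&=X\cdot V+2|Z|^2-2Z\cdot V+|g|^2|A|^2,\\
\operatorname{div}(fV)&=(U+4Z-3V)\cdot V.
\end{aligned}\tag{7}$$
In an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_i$,
$$G:=3|g|^2|A|^2-3|Z|^2-|U-Z|^2=\sum_ig_i^2\Big[3\sum_{j\ne i}\alpha_j^2-\Big(\sum_{j\ne i}\alpha_j\Big)^2\Big]\ge0,$$
because the inner sums have at most three terms. The first two lines of (7) combine to
$$\operatorname{div}(fY)=-2(X+Y)\cdot V+4Z\cdot U-10|Z|^2-G.\tag{8}$$

*Three squares.* From (6), subtract (8) and $\frac{10}7$ times the last line of (7):
$$\begin{aligned}
P-\operatorname{div}\big(fY+\tfrac{10}7fV\big)
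&=G+4|X|^2-4X\cdot(Y+V)+2|Y|^2+\tfrac{46}7Y\cdot V+\tfrac{44}7|V|^2\\
&=G+|2X-Y-V|^2+\big|Y+\tfrac{16}7V\big|^2+\tfrac3{49}|V|^2.
\end{aligned}\tag{9}$$
Finally, $2X=(2X-Y-V)+(Y+\frac{16}7V)-\frac97V$. By Cauchy–Schwarz, $4|X|^2$ is at most $1+1+27=29$ times the sum of the three squares. Integrating (9) in $x$ and $r$ finishes the proof. ∎

## 4. One step of the scheme

**Lemma 5.** *Let $\nu\in\mathcal P_2$, let $\mu=s^2dx$ minimize $W_2^2(\cdot,\nu)/(2\tau)+E_\lambda$, and put $\delta=W_2(\mu,\nu)$. Then, with $C=C(d,\lambda)$,*
$$E(\mu)^{5/2}+\|s\|_{H^3}^{10/3}\le C\big(1+\delta^2/\tau^2\big).\tag{10}$$
*Moreover, for every $\varphi\in C_c^\infty(\mathbb R^d)$,*
$$\Big|\int\varphi\,d(\mu-\nu)+\tau N[s,\varphi]\Big|\le\tfrac12\|\nabla^2\varphi\|_\infty\,\delta^2.\tag{11}$$

*Proof of (10).* Compare $\mu$ with $u_r=K_r*\mu$. Lemma 3 allows us to send $r_1\downarrow0$ in Proposition 4. Minimality and the triangle inequality then give
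$$\frac4{29}\int_0^r\|\nabla\Delta s_\rho\|^2d\rho\le E(\mu)-E(u_r)\le2d\lambda^3r+\frac{(\delta+2r\|\nabla s\|)^2-\delta^2}{2\tau}.$$
Divide by $r$ and let $r\downarrow0$. Since $s_\rho\to s$ in $L^2$ by (2), weak lower semicontinuity gives $s\in H^3$ and
$$\tfrac4{29}\|\nabla\Delta s\|^2\le2d\lambda^3+2\|\nabla s\|\,\delta/\tau.$$
Let $\Lambda=\|s\|_{H^3}\ge\|s\|=1$. The Fourier transform gives $\Lambda^2\le4(1+\|\nabla\Delta s\|^2)$. Interpolation and Lemma 2 give $\|\nabla s\|\le\Lambda^{1/3}$ and $E(\mu)\le50\Lambda^{4/3}$. Hence $\Lambda^{5/3}\le C(1+\delta/\tau)$, and (10) follows.

*Proof of (11).* For small $|\sigma|$, the map $\Psi=\mathrm{id}+\sigma\nabla\varphi$ is a diffeomorphism, and $\Psi^{-1}=\mathrm{id}-\sigma\nabla\varphi+O(\sigma^2)$ uniformly. Let $M=\mathbb I+\sigma\nabla^2\varphi$ and $J=\det M$. The measure $\tilde\mu=(\Psi^{-1})_\#\mu$ has density $\tilde s^2$, where $\tilde s=J^{1/2}\,s\circ\Psi\in H^2$. With $\ell=\ell[s]$,
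$$J^{-1/2}\ell[\tilde s]=M(\ell\circ\Psi)M+\sigma(\nabla s\circ\Psi)\cdot\nabla^3\varphi+\tfrac12(s\circ\Psi)\nabla^2\log J.$$
For smooth positive $s$, this follows by differentiating $\log\tilde s=(\log s)\circ\Psi+\frac12\log J$ twice. It is an algebraic identity in the values of $s,\nabla s,\nabla^2s$. So for $s\in H^2$ it holds a.e. on $\{\tilde s>0\}$, and elsewhere both sides vanish a.e.

Square the identity, multiply by $J$, integrate, and change variables by $\Psi$. Now only the smooth coefficients depend on $\sigma$. Since $\nabla^2\log J=\sigma\nabla^2\Delta\varphi+O(\sigma^2)$,
$$E(\tilde\mu)=2\Big\|\ell+\sigma\Big(\nabla^2\varphi\,\ell+\ell\,\nabla^2\varphi+\nabla s\cdot\nabla^3\varphi+\tfrac12s\nabla^2\Delta\varphi\Big)\Big\|^2+O(\sigma^2).$$
Adding the moment term gives $E_\lambda(\tilde\mu)=E_\lambda(\mu)-\sigma N[s,\varphi]+O(\sigma^2)$.

If $\pi$ is an optimal plan from $\mu$ to $\nu$, then
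$$W_2^2(\tilde\mu,\nu)\le\int|\Psi^{-1}(x)-y|^2d\pi=\delta^2+2\sigma\int\nabla\varphi(x)\cdot(y-x)\,d\pi+O(\sigma^2).$$
Minimality for both signs of $\sigma$ forces $\tau N[s,\varphi]=\int\nabla\varphi(x)\cdot(y-x)\,d\pi$. Taylor's formula for $\varphi(y)-\varphi(x)$ gives (11). ∎

## 5. Proof of Theorem 1

Let $\tau\le1$, and write $t_n=n\tau$, $e_n=E_\lambda(\mu^n)$ and $\delta_n=W_2(\mu^n,\mu^{n-1})$. Constants depend only on $d$, $\lambda$, $m_2(\mu_0)$ and any indicated subscripts.

### Step 1: uniform bounds

Minimality gives $\delta_n^2/(2\tau)+e_n\le e_{n-1}$. Hence, for $1\le m<n$,
$$e_n\le e_m,\qquad\sum_{j>m}\delta_j^2\le2\tau e_m,\qquad W_2^2(\mu^n,\mu^m)\le2e_m(t_n-t_m).\tag{12}$$
In the first step, compare with $K_r*\mu_0$, where $r=\tau^{1/3}$. Lemma 3 gives $\delta_1^2/(2\tau)+e_1\le C(r/\tau+r^{-2})$, so
$$\delta_1\le C\tau^{1/6},\qquad e_1\le C\tau^{-2/3}.\tag{13}$$

For $T\ge\tau$ define the finite number
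$$a=a(T)=1+\max_{\tau\le t_n\le T}t_n^{2/3}e_n.$$
We claim that
$$W_2(\mu^n,\mu^m)\le C\sqrt a\,(t_n-t_m)^{1/6}\qquad(0\le t_m<t_n\le T).\tag{14}$$
If $n\le2m$, this follows from (12), since $t_n-t_m\le t_m$. If $m=0$, use that case and (13) along the indices $0,1,2,4,\dots,2^{\lfloor\log_2n\rfloor},n$, and sum a geometric series. If $n>2m>0$, pass through $\mu^0$ and use $t_m<t_n<2(t_n-t_m)$.

Next we bound $a$. Let $\tau\le T\le1$. By (14), $m_2(\mu^j)\le Ca$ whenever $t_j\le T$. Take $n\ge2$ with $t_n\le T$, and let $m=\lfloor n/2\rfloor$. By (12), some $j$ with $m<j\le n$ satisfies
$$\delta_j^2/\tau^2\le2e_m/t_m\le Ca\,t_n^{-5/3}.$$
Estimate (10) then gives
$$e_n\le e_j=E(\mu^j)+\lambda^3m_2(\mu^j)\le Ca^{2/5}t_n^{-2/3}+Ca.$$
Together with (13) for $n=1$, this shows that
$$a\le C_1a^{2/5}+C_1T^{2/3}a,$$
with $C_1$ independent of $T$ and $\tau$.

Fix $T_0\in(0,1]$ with $C_1T_0^{2/3}\le\frac12$, and assume from now on that $\tau\le T_0$. Then $a(T_0)\le(2C_1)^{5/3}$. Since $e_n$ is nonincreasing and some $t_n$ lies in $[T_0/2,T_0]$, we get $e_n\le C(1+t_n^{-2/3})$ for all $n\ge1$. With (14), this yields
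$$E_\lambda(\bar\mu_\tau(t))\le C(1+t^{-2/3}),\qquad W_2(\bar\mu_\tau(t),\bar\mu_\tau(t'))\le C_T(|t-t'|+\tau)^{1/6},\tag{15}$$
for $t>0$ and for $t,t'\in[0,T]$, respectively.

Let $I\subset(0,\infty)$ be a compact interval, and write $\bar\mu_\tau(t)=\bar s_\tau(t)^2dx$. For small $\tau$, (12), (15) and (10) give
$$\sum_{t_n\ge\min I}\delta_n^2\le C_I\tau,\qquad\int_I\|\bar s_\tau\|_{H^3}^{10/3}\,dt\le C_I.\tag{16}$$

### Step 2: convergence

By (15), the second moments are bounded on bounded time intervals. A diagonal argument gives $\tau_k\downarrow0$ such that $\bar\mu_{\tau_k}(t)$ converges narrowly for all rational $t\ge0$. The bounded-Lipschitz distance is a complete metric for narrow convergence and is dominated by $W_2$. So (15) extends the convergence to every $t\ge0$. Call the limit $\mu(t)$. Then $\mu(0)=\mu_0$, and (i) follows from (15) by lower semicontinuity.

Put $s_k=\bar s_{\tau_k}$. By (2) and (15), for each $t>0$ we have $\mu(t)=s(t)^2dx$ and $s_k(t)\to s(t)$ in $L^2$, and the energy bound in (ii) holds. By Lemma 2, $s_k$ and $s$ are bounded in $L^\infty(I;H^2)$, and $\sqrt s\in L^\infty(I;W^{1,4})$. By (16) and Fatou's lemma, $s\in L^{10/3}(I;H^3)$.

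Interpolation, Hölder's inequality and dominated convergence give
$$\int_I\|s_k-s\|_{H^2}^3\,dt\le\Big(\int_I\|s_k-s\|^{5/2}dt\Big)^{2/5}\Big(\int_I\|s_k-s\|_{H^3}^{10/3}dt\Big)^{3/5}\longrightarrow0.$$
By the uniform $H^2$ bound, $s_k\to s$ in $L^p(I;H^2)$ for every $p<\infty$.

Let $u=s^2$. The product rule and the embeddings $H^1\subset L^4$ and $H^3\subset L^\infty$ give
$$\|u_k-u\|_{H^2}\le C\|s_k-s\|_{H^2}\,\|s_k+s\|_{H^3}.$$
The first factor tends to zero in $L^5(I)$, and the second is bounded in $L^{10/3}(I)$. Since $\frac15+\frac3{10}=\frac12$, we get $u_k\to u$ in $L^2(I;H^2)$. This proves (ii).

### Step 3: the equation

Let $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$, and choose $I$ whose interior contains its time support. For $t\in(t_{n-1},t_n]$, apply (11) to step $n$ with the test function $\varphi(t,\cdot)$. Divide by $\tau_k$, integrate in $t$, and shift the time difference onto $\varphi$. For large $k$, (16) gives
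$$\Big|\int_0^\infty\!\!\int u_k\,\frac{\varphi(t+\tau_k)-\varphi(t)}{\tau_k}\,dx\,dt-\int_0^\infty N[s_k,\varphi]\,dt\Big|\le C_\varphi\tau_k.$$
The first integral converges to $\iint u\,\partial_t\varphi$.

Along a subsequence, $s_k(t)\to s(t)$ in $H^2$ for a.e. $t\in I$. For such $t$, Lemma 2(b) gives $N[s_k(t),\varphi(t)]\to N[s(t),\varphi(t)]$. Also $|N[s_k,\varphi]|\le C_\varphi\|s_k\|_{H^2}^2$ is uniformly bounded on $I$. Dominated convergence proves (iii). ∎

## 6. The displacement Hessian

The second result of [MR] also has a direct proof. Let $\lambda>0$, $\gamma=(\lambda/2\pi)^{d/2}e^{-\lambda|x|^2/2}$ and $L=-\Delta+\lambda x\cdot\nabla$.

**Theorem 6** ([MR, Theorem 1.3]). *Let $\psi\in C_c^\infty(\mathbb R^d)$, and let $u_\sigma$ solve $\partial_\sigma u_\sigma=-\operatorname{div}(u_\sigma\nabla\psi)$ with $u_0=\gamma$. Then*
$$\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}E_\lambda(u_\sigma)=\int\nabla\psi\cdot\nabla(L^3\psi+\lambda L^2\psi)\,\gamma\,dx.$$

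*Proof.* Write $u=u_\sigma=\gamma e^v$. The function $v$ is smooth and supported in $\operatorname{supp}\psi$. Moreover, $v=\sigma w+O(\sigma^2)$ in $C^2$, where $w=L\psi$. Since $\nabla u=u(\nabla v-\lambda x)$, integration by parts gives
$$-\int u\Delta v=\int u|\nabla v|^2-\lambda\int u\,x\cdot\nabla v,\qquad\lambda m_2(u)=d+\int u\,x\cdot\nabla v.$$
As $\nabla^2\log u=\nabla^2v-\lambda\mathbb I$, it follows that
$$E_\lambda(u)=\tfrac32d\lambda^2+\int u\big(\tfrac12|\nabla^2v|^2+\lambda|\nabla v|^2\big).$$
The second derivative at $\sigma=0$ is therefore $\int(|\nabla^2w|^2+2\lambda|\nabla w|^2)\gamma$.

For test functions $\eta,\zeta$ we have $\int\eta\,(L\zeta)\,\gamma=\int\nabla\eta\cdot\nabla\zeta\,\gamma$. Together with $\nabla Lw=L\nabla w+\lambda\nabla w$, this gives $\int(Lw)^2\gamma=\int(|\nabla^2w|^2+\lambda|\nabla w|^2)\gamma$. So the second derivative equals $\int\big((Lw)^2+\lambda\,wLw\big)\gamma$. Substituting $w=L\psi$ and using the symmetry of $L$ proves the formula. ∎
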